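# The Heavy Quark Semileptonic Decay Rate at Large $n_f$: A Closed Form to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find in closed form the generating function of all corrections of order $n_f^n\alpha_s^{n+1}$ to the semileptonic decay of a heavy quark into a massless quark. The total rate and every moment of the lepton pair mass squared are given by gamma functions, one hypergeometric sum, and their first derivatives. We obtain the $n_f^3\alpha_s^4$ and $n_f^4\alpha_s^5$ terms of the rate analytically and determine the order of every infrared renormalon pole. We also solve for the lepton pair mass spectrum, at any charged lepton mass, in terms of harmonic polylogarithms to all orders. The same solution gives the corresponding corrections to the top quark width for any $m_W/m_t$.

---

The inclusive semileptonic width of a $B$ meson equals that of a free $b$ quark up to corrections of order $\Lambda_{QCD}^2/m_b^2$ [1]. Its use in measuring weak mixing angles therefore depends on control of the perturbation series for quark decay. For a quark of pole mass $m_Q$ decaying to massless fermions we write

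$$
\Gamma=\Gamma_B\left\{1-C_F\frac{\bar\alpha_s}{\pi}\sum_{n\ge0}r_n\left(\beta_0\frac{\bar\alpha_s}{\pi}\right)^n+\dots\right\},\qquad \Gamma_B=|V_{Qq}|^2\frac{G_F^2m_Q^5}{192\pi^3}.\tag{1}
$$

Here $\bar\alpha_s$ is the $\overline{MS}$ coupling at the scale $m_Q$, $C_F=4/3$ and $\beta_0=11/4-n_f/6$. The omitted terms have fewer powers of $n_f$ at each order.

Luke, Savage and Wise [2] computed $r_1$ numerically and found the low value $0.07\,m_Q$ for the scale of Brodsky, Lepage and Mackenzie [3]. The full second order correction was obtained by van Ritbergen [4]. The third order was first estimated by extrapolation in the final quark mass [5]. Its leading color part is now known analytically [6], and its fermionic part [7] and the complete correction [8] numerically.

Beyond third order, the closest work is that of Ball, Beneke and Braun [9]. They found the one loop rate with a massive gluon analytically and integrated it numerically to obtain $r_n$ for $n\le8$. Top decay was treated similarly in Refs. [10,11]. Gambino, Gardi and Ridolfi [12] gave the Borel transform of the triple differential rate. This leaves one phase space integral of hypergeometric functions to be done for the pair mass spectrum, and two for the width.

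In this letter we perform all of the integrals. The results are Eq. (16) for the spectrum and Eq. (22) for the width. To our knowledge neither was known, nor was an exact value of any $r_n$ with $n\ge3$. As in Ref. [2], the final quark is massless and we keep only the highest power of $n_f$.

Set $m_Q=1$, let $q$ be the lepton pair momentum, and put $t=q^2$ and $\tau=1-t$. A pair of spin $j=0$ or $1$ is described by the tensor $q_\mu q_\nu-\kappa g_{\mu\nu}$, with $\kappa=jt$. We abbreviate

$$
c=1+2\kappa,\qquad \tilde c=1+2\kappa(2t-1),
$$

and normalize the Born spectra to $d\Gamma^{(j)}/dt=2c\tau^2\,\Gamma_B$. For a charged lepton of mass $m_\ell$, with $\rho=m_\ell^2/t$,

$$
\frac{d\Gamma}{dt}=(1-\rho)^2\left[\left(1+\frac\rho2\right)\frac{d\Gamma^{(1)}}{dt}+\frac{3\rho}2\,\frac{d\Gamma^{(0)}}{dt}\right].\tag{2}
$$

We use the massive gluon method of Smith and Voloshin [13] in its all-order form [9,10]. Let $\Gamma_BC_F(\alpha_s/\pi)F(\lambda)$ be the one loop correction to a rate when the gluon has squared mass $\lambda$. The coefficient of $\Gamma_BC_F\beta_0^n(\bar\alpha_s/\pi)^{n+1}$ in that rate is the $n$th derivative at $u=0$ of

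$$
B(u)=e^{5u/3}\,\frac{\sin\pi v}{\pi}\,M,\qquad M=\int_0^\infty d\lambda\,\lambda^{v-1}F(\lambda),\qquad v=-u.\tag{3}
$$

We work at $0<v<1$, where the real and virtual parts converge separately, and continue analytically at the end. We write $v_k=v+k$.

Consider first real emission. Let $p$, $p'$ and $k$ be the heavy quark, light quark and gluon momenta, and put $D=1-(p-k)^2$ and $s=(p'+k)^2$. The two tree graphs contribute $\int dD\,ds\;T$ to the function $F$ for $d\Gamma^{(j)}/dt$, where

$$
\begin{aligned}
T={}&c\left[-\frac{\tau(2+\lambda)}{D^2}-\frac{\tau\lambda}{s^2}+\frac{2\tau^2}{Ds}+\frac{2\tau+s}{D}+\frac{D-2\tau}{s}\right]-2\\
&+4\kappa\lambda\left(\frac1s-\frac1D\right)+\frac{2\lambda(\tilde c+2\kappa\lambda)}{Ds}.
\end{aligned}\tag{4}
$$

The Dalitz region is $s\ge\lambda$, $D\le\tau$ and

$$
(s-\lambda)(\tau-D)\ge(s-\lambda+\tau-D)\,[s(1-D)-\lambda t].
$$

At fixed $\lambda$ its boundary involves square roots. At fixed $\lambda/s$, however, the condition is linear in $s$. We therefore substitute $\lambda=\xi s$ and $D=z+y\xi$, with $y=\tau-z$. The region becomes

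$$
0<\xi<1,\qquad0<z<\tau,\qquad0<s<\sigma\equiv\frac{zy}{1-z},\tag{5}
$$

and the measure is $\xi^{v-1}\bar\xi\,s^v\,d\xi\,dz\,ds$, where $\bar\xi=1-\xi$.

The $s$ integral is now elementary. We remove the double pole in $D$ by writing $\bar\xi/D^2=-\partial_z(1/D)$ and integrating by parts. There is no surface term, since $\sigma$ vanishes at both ends. Real emission thus contributes

$$
M^R=\int_0^\tau dz\,\sigma^v\int_0^1d\xi\,\xi^{v-1}\left\{\frac{A(\xi)}D+\bar\xi\left[\frac{c(z\bar\xi-2\tau)}v+\frac{(4\kappa\xi-2)\sigma}{v_1}\right]\right\},\tag{6}
$$

where

$$
A(\xi)=-c\tau(2+\xi\sigma)\,\partial_z\sigma+\bar\xi\left[\frac{2c\tau^2}v+\frac{2\sigma(c\tau+\tilde c\xi)}{v_1}+\frac{\sigma^2(c-4\kappa\xi\bar\xi)}{v_2}\right].
$$

Define

$$
x=\frac z{1-z},\qquad\omega=zx=x-z,\qquad h=y\int_0^1\frac{\xi^v\,d\xi}D,\qquad\langle f\rangle=\int_0^\tau\frac{dz}z\,\sigma^vf,
$$

so that $\sigma=z-tx$. Dividing the cubic $A(\xi)$ by $D$ gives

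$$
M^R=\langle N-h\,A(-z/y)\rangle,\tag{7}
$$

with

$$
N=\frac{A(0)}v+\omega\left[\frac{4\kappa(2\sigma+\omega)}{v_1v_2}-\frac{2\tilde c}{v_1^2}-\frac{4\kappa\sigma}{v_2^2}\right]+\frac{2cz(z-v_2\tau)}{v^2v_1v_2}+\frac{2z\sigma}{v_1^2}\left(\frac{2\kappa}{v_2}-\frac1v\right).
$$

To reduce the term containing $h$, rescale $\xi$ to find

$$
\sigma^vh=\omega^v\Lambda,\qquad\Lambda=\int_0^{y/z}\frac{\eta^v\,d\eta}{1+\eta},\qquad\tau\partial_\tau\Lambda=-z\partial_z\Lambda=(y/z)^v.\tag{8}
$$

An integration by parts then shows that $\langle h\,[v(2+x)+z\partial_z]U\rangle=\langle U\rangle$ for any polynomial $U$ in $x$ and $z$. We apply this to the algebraic identity

$$
-A(-z/y)=-w\,\frac xy-(g+d)\,x+[v(2+x)+z\partial_z]\,U,\tag{9}
$$

in which

$$
U=\frac{c\tau^2(v-1)}{v^2}+\frac{\tau\,[(4j\tau-3v_1ct)\,x+v_1ct\,x^2+v_3c\,z]}{v_1v_2},\qquad d=\frac{6\tau(3-t+4\kappa)}{v_2},
$$

and

$$
\begin{aligned}
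j=1:&\quad w=\frac{2\tau^2[v^2+(2+3v-v^2)t+4t^2]}{vv_1v_2},&&g=c\tau^2\left(3+\frac1v-\frac2{v_1}-\frac7{v_2}\right),\\
j=0:&\quad w=\frac{2\tau^2(t-v\tau)}{vv_1},&&g=\tau^2\left(3+\frac1v+\frac2{v_1}-\frac{15}{v_2}\right).
\end{aligned}\tag{10}
$$

Only two integrals containing $h$ remain, $G=\langle hx\rangle$ and $W=\langle hx/y\rangle$.

The rest of $M^R$ is $\langle U+N\rangle$, and $U+N$ is quadratic in $x$ and $z$. The $z$ derivatives of $\sigma^{v+1}$, $z\sigma^{v+1}$ and $y\sigma^v$ integrate to zero, so

$$
t\langle x^2\rangle=\langle z\rangle-t\langle x\rangle,\qquad v_2\langle z^2\rangle=(v_1-t)\langle z\rangle-vt\langle x\rangle,\qquad v_1\langle z\rangle=v\tau\langle1\rangle-vt\langle x\rangle.\tag{11}
$$

The first two relations, together with $zx=x-z$, give

$$
M^R=-wW-(g+d)\,G+\frac{c\tau^2(1-v)}{v^2}\langle1\rangle+C_x\langle x\rangle+C_z\langle z\rangle.\tag{12}
$$

Each of $C_x$ and $C_z$ is the sum of the entries in its column below, multiplied by the factors in the first column.

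| | $C_x\ (j=1)$ | $C_z\ (j=1)$ | $C_x\ (j=0)$ | $C_z\ (j=0)$ |
|---|---|---|---|---|
| $1/v^2$ | $0$ | $-3c\tau/2$ | $0$ | $-3\tau/2$ |
| $1/v$ | $t(1-7t-2t^2)/2$ | $(19+27t-30t^2)/4$ | $t\tau/2$ | $19\tau/4$ |
| $1/v_1^2$ | $-2\tilde c$ | $2\tilde c$ | $-2$ | $2$ |
| $1/v_1$ | $4-12t+14t^2-4t^3$ | $4-6t$ | $-2t^2$ | $2t$ |
| $1/v_2^3$ | $8t^2$ | $-4t(1+t)$ | $0$ | $0$ |
| $1/v_2^2$ | $-6t$ | $1+7t-2t^2$ | $-2t$ | $1+t$ |
| $1/v_2$ | $(-8+19t-25t^2+18t^3)/2$ | $(-19+13t-2t^2)/4$ | $t(9t-5)/2$ | $-(3+5t)/4$ |

The virtual graphs are standard (see Refs. [12,14]), and we need only put them in the same notation. The terms that survive as $\lambda\to\infty$ cancel between the vertex and the wave function factors by the Ward identity. With Feynman parameters $a$, $b$ and $\Delta=a(a+b\tau)$, the Mellin transform of the rest of the vertex is

$$
-\frac{\pi}{2\sin\pi v}\int_{a+b<1}\frac{da\,db\;\Delta^{v-1}}{(1-a-b)^{v}}\left\{\left[\frac\Delta v+(1-a)\big((1-b)\tau-a\big)\right]\gamma^\mu+2a(1-b)p'^\mu-2a^2p^\mu\right\},
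$$

where the chiral projector is understood. Interference with the Born graph replaces $\gamma^\mu$, $p'^\mu$ and $p^\mu$ by $4c\tau^2$, $2\tau^3$ and $2\tau^2(1+t-2\kappa)$. Define

$$
V=\Gamma(1+2v)\,\Gamma(-v)^2,\qquad E=\int_0^1d\eta\,\eta^v(\tau+t\eta)^{v-1}=\frac{{}_2F_1(1-v,1;2+v;t)}{v_1}.\tag{13}
$$

The heavy quark wave function factor adds $3c\tau^2(1-v)V/v_2$, and that of the light quark adds nothing.

At fixed $\eta=a/(a+b)$, the integral over $a+b$ is a beta function. With $H=\eta(\tau+t\eta)$, the $\eta$ integrals reduce to $E$ through $\tau\int H^{v-1}=1/v-2tE$ and $(1+2v)\int H^v=1+v\tau E$. The sum is

$$
M^V=V\,(v\,wE-g),\tag{14}
$$

with the same $w$ and $g$ as in Eq. (10). The real and virtual graphs therefore combine into

$$
\widehat G=G+V,\qquad\widehat W=W-vVE.\tag{15}
$$

We find for the spectrum

$$
\boxed{\;M_j(t)=-w\,\widehat W-g\,\widehat G-d\,G+\frac{c\tau^2(1-v)}{v^2}\langle1\rangle+C_x\langle x\rangle+C_z\langle z\rangle\;}\tag{16}
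$$

It remains to identify the functions in this formula. The substitution $t=(1-z)(1-\eta)$ turns $\sigma$ into $z\eta$ and factorizes the moments of the last three. With $b_n=n!/(v_1v_2\cdots v_{n+1})$,

$$
\int_0^1dt\,t^n\,\big\{\langle1\rangle,\ \langle x\rangle,\ \langle z\rangle\big\}=\left\{\frac{n+1}v\,b_n^2,\ \ b_n^2,\ \ b_nb_{n+1}\right\}.\tag{17}
$$

The function $P\equiv\langle x\rangle$ is an Euler integral,

$$
P=\tau^{2v+1}\,\frac{\Gamma(v_1)^2}{\Gamma(2v_1)}\,{}_2F_1(v_1,v_1;2v_1;\tau).
$$

Eq. (17) shows that $v\langle1\rangle=-t\,\partial_tP$, and Eq. (11) then gives $\langle z\rangle$. By Eq. (8), $\tau\partial_tG=-P$. Since $G$ vanishes at $t=1$, its value at $t=0$ is

$$
S(v)\equiv\sum_{n\ge0}b_n^2=\frac{{}_3F_2(1,1,1;2+v,2+v;1)}{(1+v)^2}.\tag{18}
$$

Next, $tW+G=\int_0^\tau dz\,\omega^v\Lambda/y$. Differentiating this at fixed $z/\tau$ gives $\tau\partial_\tau(tW+G)=v(1+t)W+vG$. The power series of $E$ satisfies $\tau\partial_t(tE)+v(1+t)E=1$. Hence

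$$
\tau\,\partial_t(t\widehat W)+v(1+t)\widehat W=P-v\widehat G.\tag{19}
$$

These equations and the hypergeometric equation for $P$ form a closed system for $(f_1,f_2,f_3,f_4)=(v\langle1\rangle,\ vP,\ v^2\widehat G,\ v^2t\widehat W)$:

$$
\partial_tf_1=-v\,\frac{2f_1+f_2}\tau,\quad\partial_tf_2=-v\,\frac{f_1}t,\quad\partial_tf_3=-v\,\frac{f_2}\tau,\quad\partial_tf_4=v\left(\frac{f_2-f_3-2f_4}\tau-\frac{f_4}t\right).\tag{20}
$$

The boundary conditions as $t\to0$ are

$$
f_1\to1,\qquad f_2+v\ln t\to-2v[\psi(1+v)-\psi(1)],\qquad f_3\to v^2(S+V),\qquad f_4\to0.
$$

Eq. (20) has the canonical form of Ref. [15], so each order in $v$ follows from the previous one by integration with $dt/t$ and $dt/(1-t)$. The $n_f^n\alpha_s^{n+1}$ term of the spectrum is therefore a combination of harmonic polylogarithms [16] of weight at most $n+2$. The $j=1$ result at $t=m_W^2/m_t^2$ gives the corresponding term in the top quark width. At lowest order we recover the known $j=1$ spectrum [17],

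$$
B(0)=-c\tau^2\left[4\,{\rm Li}_2(t)+2\ln t\ln\tau+\tfrac23\pi^2\right]-\tau^2(5+4t)\ln\tau-2t(1+t)(1-2t)\ln t+\tfrac12\tau(5+9t-6t^2).
$$

We now integrate over $t$ for massless leptons. Let a subscript $n$ on $\widehat G$ or $\widehat W$ denote its moment with $t^n$. The differential equations give

$$
(n+1)\,\widehat G_n=S+V-\sum_{k=0}^nb_k^2,\qquad(v-n)\,\widehat W_n+v_{n+1}\widehat W_{n+1}=b_n^2-v\,\widehat G_n,
$$

so only $\widehat W_0$ is new. In the variables of Eq. (17), with $\chi=\eta\xi$,

$$
\int_0^1W\,dt=-\int_0^1\!\!\int_0^1dz\,d\chi\,\frac{(z\chi)^v\ln\chi}{1-(1-z)(1-\chi)}.
$$

Without the factor $-\ln\chi$ the double integral is $S$, as expanding the denominator shows. By the symmetry between $z$ and $\chi$, the right side is therefore $-S'/2$, where a prime denotes $d/dv$. Eq. (13) gives $v\int_0^1E\,dt=\psi(1+2v)-\psi(1+v)$. Thus

$$
\widehat W_0=-\tfrac12S'-V[\psi(1+2v)-\psi(1+v)]=-\tfrac12(S+V)'-\pi V\cot\pi v.\tag{21}
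$$

Every moment of Eq. (16) is consequently a combination of $\widehat W_0$, $S$, $V$ and $1$, with coefficients rational in $v$.

For the total width, write the $j=1$ function $w$ as

$$
w=-R_1+\frac2{vv_1v_2v_4}\sum_{n=0}^3Y_n\left[(v-n)t^n+v_{n+1}t^{n+1}\right],
$$

where $R_1$ is given below and

$$
(Y_0,Y_1,Y_2,Y_3)=\big(4+8v-7v^2,\ \ 2(v-2)(2v+1),\ \ 2v-4-v^2,\ \ 4\big).
$$

When multiplied by $\widehat W$, each square bracket integrates to $b_n^2-v\widehat G_n$. The other terms of Eq. (16) follow from $\widehat G_n$ and Eq. (17). Collecting the rational terms in partial fractions, we find

$$
\boxed{\;M=-R_1\left[\tfrac12(S+V)'+\pi V\cot\pi v\right]+R_2\,(S+V)-\frac{12}{v_2}\,S+R_3\;}\tag{22}
$$

with

$$
\begin{aligned}
R_1&=\frac{8(1-v)(1+2v)}{v_1v_2v_4},\qquad R_2=-\frac32-\frac1{2v}-\frac{47}{9v_1}+\frac{69}{2v_2}-\frac{319}{9v_4},\\
R_3&=\frac1{2v^3}-\frac5{3v^2}+\frac{69}{16v}-\frac8{3v_1^3}+\frac{46}{9v_1^2}-\frac{533}{54v_1}+\frac3{v_2^3}+\frac4{v_2^2}+\frac{83}{24v_2}-\frac1{2v_3}+\frac{1123}{432v_4}.
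\end{aligned}
$$

The coefficients in Eq. (1) are $r_n=-B^{(n)}(0)$. Since $S=\sum_{n\ge1}n^{-2}\prod_{k=1}^n(1-u/k)^{-2}$, each $r_n$ is a rational combination of multiple zeta values of weight at most $n+2$. Standard evaluations of Euler sums (see, e.g., Ref. [18]) give

$$
S=\zeta_2+4\zeta_3u+\tfrac{41}4\zeta_4u^2+(19\zeta_5+2\zeta_2\zeta_3)u^3+\left(\tfrac{2029}{48}\zeta_6+4\zeta_3^2\right)u^4+\dots
$$

and therefore

$$
\begin{aligned}
r_0&=-\tfrac{25}8+3\zeta_2,\\
r_1&=-\tfrac{1009}{96}+\tfrac{77}{12}\zeta_2+8\zeta_3,\\
r_2&=-\tfrac{24763}{576}+\tfrac{1417}{72}\zeta_2+\tfrac{37}6\zeta_3+\tfrac{121}2\zeta_4,\\
r_3&=-\tfrac{1517395}{6912}+\tfrac{7751}{288}\zeta_2-\tfrac{2687}{24}\zeta_3+\tfrac{2269}8\zeta_4+336\zeta_5+60\zeta_2\zeta_3,\\
r_4&=-\tfrac{28778089}{20736}-\tfrac{728305}{2592}\zeta_2-\tfrac{312691}{216}\zeta_3-\tfrac{881}8\zeta_4+1287\zeta_5+930\zeta_2\zeta_3+\tfrac{7969}2\zeta_6+408\zeta_3^2.
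\end{aligned}\tag{23}
$$

These values can be compared with earlier work. The expression for $r_1$ is that of Ref. [4], and $r_1/3=3.22$ is the number found in Ref. [2]. The value $-r_2/9=-6.9195$ is the $T_F^2N_L^2$ coefficient of Ref. [7]. For $n=1,\dots,4$, Eq. (23) gives

$$
r_n/r_0=5.3381702,\quad34.409913,\quad256.48081,\quad2269.4131,
$$

in agreement with all eight digits in Table 2 of Ref. [9].

The behavior at high orders is set by the poles of $B(u)$. To find them we continue $S$ with the recurrence

$$
2(1+2v)\,S(v)=v_1\,S(v+1)+\frac3{v_1}.\tag{24}
$$

This follows by summing $2(1+2v)b_n(v)^2-v_1b_n(v+1)^2=T_n-T_{n+1}$ over $n$, where $T_n=(2n+3v_1)\,b_n(v)^2$. The function $V$ obeys Eq. (24) without its last term. Near $u=1/2$ both $V$ and the sum (18) behave as $\pi/(1-2u)$. Near $u=1$ we have $S\simeq-3/(2v_1)$ and $V\simeq-1/(2v_1)$. By induction, $S-V$ is regular at $u=\frac12,\frac32,\dots$, and $S-3V$ is regular at $u=1,2,\dots$. Neither $S$ nor $V$ has other poles with ${\rm Re}\,u>0$.

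At a positive half-integer $u$, the singular part of $M$ is therefore that of

$$
-R_1V'+\left(2R_2-\frac{12}{v_2}\right)V.\tag{25}
$$

At a positive integer $u$ where $V=V_{-1}/\epsilon+V_0+\dots$, with $\epsilon$ the displacement in $v$, Eq. (21) gives $\widehat W_0=V_{-1}/\epsilon^2-V_0/\epsilon+\dots$. At $u=1$ we have $(V_{-1},V_0)=(-\frac12,-1)$, and the triple and double poles in Eq. (22) both cancel. At $u=2$ we have $(-\frac1{12},-\frac5{36})$, which leaves $M\simeq2/\epsilon^2$. At $u=4$ the pole of $R_1$ gives $M\simeq1/(6\epsilon^3)$.

The only zero of $R_1$ at positive $u$ is $u=1/2$, and the sine in Eq. (3) removes one power at each integer. The complete list of infrared renormalons of the width is thus as follows.

| Position $u$ | $\frac12$ | $1$ | $\frac32,\frac52,\frac72,\dots$ | $4$ | other integers $\ge2$ |
|---|---|---|---|---|---|
| Pole of $B$ | simple | none | double | double | simple |

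The poles at $u=1/2$ and $3/2$, and the absence of one at $u=1$, were found from the small $\lambda$ expansion in Refs. [9,19].

Now express the rate in terms of the $\overline{MS}$ mass $\bar m_Q(m_Q)$. In the normalization of Eq. (3), the ratio $m_Q/\bar m_Q$ has $M=-3V/(2v_2)$, apart from a subtraction whose contribution to $B$ is singular only at $u=0$ [10,19]. We must add five times this to Eq. (22). The pole $5\pi/(1-2u)$ of Eq. (25) then cancels, as it should [19]. At $u=\frac32-\epsilon$ the sum is $4\pi/\epsilon^2-13\pi/(8\epsilon)$, which reproduces both terms cubic in the gluon mass in Eq. (3.9) of Ref. [9].

For ${\rm Re}\,u<0$ the only singularities come from $V$, and they give at most simple poles of $B$ at the negative integers. Using $R_1=0$ and $R_2=-1/5$ at $u=-1$, we find that the coefficients $\bar r_n$ replacing $r_n$ in Eq. (1) satisfy

$$
\frac{\bar r_n}{n!}=\frac{27}5\,e^{-5/3}(-1)^n-e^{5/2}\left(\frac{8n}3-\frac{45}8\right)\left(\frac23\right)^{n+1}+O(2^{-n}).\tag{26}
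$$

The double poles at half-integers are absent from the spectrum at fixed $0<t<1$. There $P$ has poles only at integer $u$, and $G=S-\int_0^tP\,dt/\tau$. Solving Eq. (19) from $t=0$ then gives

$$
M_j(t)=(S+V)(v\,wE-g)-d\,S+(\text{terms regular at half-integer }u).\tag{27}
$$

These poles are at most simple, with the singular part of $V(2v\,wE-2g-d)$. At $u=1/2$ the factor multiplying $V$ is $6\tau(1+t+2t^2)$ for $j=1$ and $2\tau(3+t)$ for $j=0$. In each case it equals the derivative of the Born term $2m_Q^3c\tau^2$ with respect to $m_Q$ at fixed $q^2$. The leading renormalon therefore cancels against that of the pole mass point by point in both channels, which is a further check of Eq. (16).

Finally, Ref. [2] observed that the one-gluon correction to the nonleptonic width into massless quarks is the sum of the semileptonic and hadronic $\tau$ decay corrections, if the running of the weak Hamiltonian is neglected. Inserting quark loops in the gluon line does not affect that argument. The Borel transform for hadronic $\tau$ decay is known in closed form [20], so adding it to ours also gives this nonleptonic width to all orders at large $n_f$.
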